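\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{exam}[equation]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{Strong Asymptotic M\"untz-Sz\'asz Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
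We determine the subspaces of $L^p([0,1])$, $1\le p<\infty$, and of $C([0,1])$ that are strong limits of finite spans of monomials. We also show that every closed ideal of $L^1(\R_+)$ is a strong limit of ideals defined by finitely many zeros.
\end{abstract}

\section{Introduction}

When can the distance to a subspace be computed as a limit of distances to spans of monomials? Let $X$ be either $L^p([0,1])$, with $1\le p<\infty$, or $C([0,1])$. A \emph{finite monomial space} is the span of finitely many functions $x^s$ in $X$. The exponents satisfy $\re s>-1/p$ in the first case, and $\re s>0$ or $s=0$ in the second.

\begin{defin}
Let $\M_n$ and $\M$ be closed subspaces of a Banach space. We write $\M_n\to\M$ if
\[
\M=\{f \mid \dist(f,\M_n)\to0\}.
\]
We say that \emph{$\M_n$ tends strongly to $\M$} if
\[
\dist(f,\M_n)\to\dist(f,\M)\qquad\text{for every } f.
\]
\end{defin}

\begin{defin}
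A closed subspace $\M$ of $X$ is a \emph{monomial space} if $\M_n\to\M$ for some finite monomial spaces $\M_n$. It is a \emph{strong monomial space} if the $\M_n$ can be chosen to tend strongly to $\M$.
\end{defin}

The first notion is that of Agler and McCarthy \cite{AM}. It involves only a lower limit. For instance, a sequence that alternates between $\C1$ and $\C x$ tends to $\{0\}$, but has no strong limit.

\subsection{Results in Hilbert Spaces}

The monomials are the eigenfunctions of the Hardy operator
\[
Hf(x)=\frac1x\int_0^xf(t)\,dt .
\]

\begin{exam}\label{exAM}{\bf The space $L^2([0,1])$.}
The characterization theorem of \cite{AM} says that the monomial spaces in $L^2([0,1])$ are the closed $H$-invariant subspaces. Since $1-H$ is unitarily equivalent to the backward shift, this is a form of the finite dimensional approximation theorem for $H^2$ \cite{DSS}, \cite[p.~37]{Nik}, whose proof gives strong convergence. A real variable proof appears in \cite{AM2}, where an extension to $L^p$ is proposed.
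\end{exam}

\begin{exam}{\bf Bergman and Dirichlet spaces.}
Approximating invariant subspaces by finite dimensional ones is Nikolski's problem of approximate spectral synthesis. Shimorin \cite{Shi} solved it for the Bergman space. There lower limits give every backward shift invariant subspace, and strong limits give those whose annihilator has index at most one. Lin, Lu and Zu \cite{LLZ} recently treated radial weighted Bergman spaces, and Chen, Fang and Guo \cite[Cor.~7.6]{CFG} proved an approximation theorem for the Dirichlet space.
\end{exam}

\subsection{Characterization of Strong Monomial Spaces}

The Hardy operator is unbounded on $L^1([0,1])$. On that space only, we let $H$ stand for $Hf(x)=x^{-2}\int_0^xtf(t)\,dt$. In every case, a closed subspace is $H$-invariant exactly when it is invariant under the dilations $f(x)\mapsto f(ax)$, $0<a<1$. Here is our main result.

\begin{thm}\label{thmLp}
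Let $1\le p<\infty$, and let $\M$ be a closed subspace of $L^p([0,1])$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\M$ is a strong monomial space.
\item[(ii)] There are finite monomial spaces $\M_n$ such that $\M_{n_k}\to\M$ for every subsequence.
\item[(iii)] $(H-\lambda)\M=\M$ for some eigenvalue $\lambda$ of $H$.
\item[(iv)] $\M$ is $H$-invariant and, for every eigenvalue $\lambda$ of $H$, the operator induced by $H-\lambda$ on $L^p([0,1])/\M$ has a kernel of dimension at most one.
\end{enumerate}
\end{thm}

Condition (iv) is the counterpart of Shimorin's index condition.

\subsection{Continuous Functions and Closed Ideals}

In the setting of M\"untz's original theorem, invariance is enough.

\begin{thm}\label{thmC}
A closed subspace of $C([0,1])$ is a strong monomial space if and only if it is $H$-invariant.
\end{thm}

There is also a result at $p=\infty$, which we state in the predual. Let $\Lap$ be the Laplace transform and $\C_+$ the open right half-plane.

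\begin{thm}\label{thmI}
For every closed ideal $I$ of the convolution algebra $L^1(\R_+)$, there are finite sets $Z_n\subset\C_+$ such that the ideals
$\{g\mid \Lap g=0\text{ on }Z_n\}$
tend strongly to $I$.
\end{thm}

No assumption is made on the zero set of $I$ on the imaginary axis. For the difficulties such zero sets cause in the discrete analogue of this algebra, see \cite{ESZ}.

\subsection{The Two Limits Compared}

Two by-products of the proof show how the strong theorem relates to Example \ref{exAM}.

\begin{cor}\label{corweak}
For $1\le p<\infty$, the monomial spaces in $L^p([0,1])$ are the closed $H$-invariant subspaces.
\end{cor}

\begin{prop}\label{propex}
If $1\le p<\infty$ and $p\ne2$, some closed $H$-invariant subspace of $L^p([0,1])$ is not a strong monomial space.
\end{prop}

So (iii) can be weakened to invariance only when $p=2$. For $p<2$, the phenomenon behind Proposition \ref{propex} is due to Abakumov and Borichev \cite{AB}, who found shift invariant subspaces of arbitrary index in $\ell^q$, $q>2$.

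\subsection{The Main Idea}

Given finitely many $f_i\in\M$ and $g_j\in\M^\perp$, we must perturb the $g_j$ so that their transforms acquire many \emph{common} zeros, enough for the corresponding monomials to approximate the $f_i$. Condition (iii) attaches to each $f_i$ one meromorphic function that serves for all $j$. After discretization, this produces smooth functions $D_i$ and holomorphic functions $G_j$ on the circle, with $D_iG_j$ small in the Fig\`a-Talamanca--Herz norm. This reduction is in Section \ref{secred}.

The zeros are created in Section \ref{secflat} for $p<2$, using Kahane's ultraflat polynomials \cite{Kah}. For $p>2$ they are created in Section \ref{secriesz}, using Riesz products and random sampling. The device of taking a signed average of concentrated Riesz products comes from Lev and Olevskii \cite{LO}, who trace it to Piatetski-Shapiro, Kaufman and Kahane. The results above are deduced in Section \ref{secpfs}.

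\section{Reduction to the Circle}\label{secred}

Throughout, $1/p+1/q=1$, and all pairings are bilinear.

\subsection{The Half-Line}

The map $f\mapsto e^{-x/p}f(e^{-x})$ is an isometry of $L^p([0,1])$ onto $L^p(\R_+)$. With $p=\infty$, it is an isometry of $C([0,1])$ onto $C([0,\infty])$. From now on we work on the half-line. The monomial with exponent $s-1/p$ becomes $e_s(x)=e^{-sx}$, and
\[
H=\int_0^\infty e^{-\beta x}T_x\,dx,\qquad T_xf(y)=f(x+y),
\]
where $\beta=1/q$ if $p>1$ and $\beta=1$ if $p=1$. Thus $H$ is a resolvent of the generator of the contraction semigroup $(T_x)$, and it has the same closed invariant subspaces as $(T_x)$.

For a finite set $Z\subset\C_+$, let $\E(Z)$ be the span of $\{e_s\mid s\in Z\}$, and let $\E(Z)^\perp$ be its annihilator in $L^q(\R_+)$. Extend functions by zero to $\R$, and put
\[
(f\star g)(x)=\int f(y)g(x+y)\,dy .
\]
Then $(f\star g)(-x)=\ip{T_xf}{g}$ for $x\ge0$. Call $g$ \emph{regular} if it is the convolution of a function in $L^q(\R_+)$ with a function in $C_c^\infty(0,\infty)$. Our three theorems rest on the following statement.

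\begin{prop}\label{propkey}
Let $1\le p\le\infty$, $p\ne2$. Let $f_1,\dots,f_m\in L^p(\R_+)$, continuous if $p=\infty$, and let $g_1,\dots,g_m\in L^q(\R_+)$ be regular and nonzero. Suppose that each $f_i\star g_j$ vanishes on $(-\infty,0]$, and that
\begin{equation}\label{compat}
\Lap(f_i\star g_j)\,\Lap g_k=\Lap(f_i\star g_k)\,\Lap g_j\qquad\text{for all }i,j,k.
\end{equation}
Then for every $\eta>0$ there are $\eps\in(0,\eta)$ and a finite set $Z\subset\C_+$ such that, for all $i$ and $j$,
\[
\dist(e_\eps f_i,\E(Z))<\eta,\qquad \dist(e_\eps g_j,\E(Z)^\perp)<\eta .
\]
\end{prop}

\subsection{Norms on the Circle}

For a function $U$ on a torus, $\|U\|_r$ always denotes the $\ell^r$ norm of its \emph{Fourier coefficients}. For a finite family, $\|(U_l)_l\|_r$ is the $\ell^r$ norm of the numbers $\|U_l\|_r$. Integrals are with respect to normalized Haar measure.

We shall often \emph{separate scales}, which means substituting $z^K,z^{K^2},\dots$ for some of the variables of $U$ other than $z$. If $\|U\|_1<\infty$, the $r$-norm of the resulting function tends to $\|U\|_r$ as $K\to\infty$. If $U$ is continuous, its integral tends to $\int U$. Both facts follow by approximation from the case of trigonometric polynomials.

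H\"older's inequality with the weight $1+|n|/N$ gives, on $\T$,
\begin{equation}\label{carlson}
\|U\|_r\le C_rN^{1/r-1/2}\big(\|U\|_2+N^{-1}\|U'\|_2\big),\qquad 1\le r<2,\quad N\ge1 .
\end{equation}

For smooth $U$, define
\[
[U]=\inf\Big\{\sum_l\|a_l\|_p\|b_l\|_q \;\Big|\; U=\sum_la_lb_l\Big\},
\]
the infimum being over finite sums of products of smooth functions. Clearly $[UV]\le\|U\|_1[V]$. On the line, for $1<p<\infty$, let $\|\phi\|_{A}$ be the infimum of $\sum\|u_l\|_{L^p(\R)}\|v_l\|_{L^q(\R)}$ over all series $\phi=\sum u_l\star v_l$. This is the norm of a Fig\`a-Talamanca--Herz algebra, and it is complete. For $p=1$ or $\infty$, let $\|\phi\|_A=\sup|\phi|$.

\begin{lem}\label{lemnorm}
(a) $\|U\|_\infty\le[U]\le\int|U|\le\|U\|_2$.

(b) If $U\in C^\infty(\T)$, $h>0$ and $\widehat U(n)=\phi(nh)$ for all $n$, then $[U]\le\|\phi\|_A$.

(c) If $[U_{ij}]<\delta$ for $1\le i,j\le m$, there are smooth $a_{il},b_{jl}$ with
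\[
U_{ij}=\sum_{l=1}^na_{il}b_{jl},\qquad \|(a_{il})_l\|_p\le m\sqrt\delta,\qquad\|(b_{jl})_l\|_q\le m\sqrt\delta .
\]
\end{lem}

\begin{proof}
H\"older's inequality and the factorization $U=U\cdot1$ give $\|U\|_\infty\le[U]\le\|U\|_{\max(p,q)}$. This proves (b) for $p=1,\infty$. By the Hahn-Banach theorem, $[U]$ is the supremum of $|\sum\mu_n\widehat U(n)|$ over those $\mu\in\ell^2$ that satisfy
\[
\Big|\sum_{n,k}\mu_{n+k}a_nb_k\Big|\le\|a\|_{\ell^p}\|b\|_{\ell^q}
\]
for finitely supported $a,b$. Convolution with such a $\mu$ is contractive on $\ell^p$ and $\ell^q$, hence on $\ell^2$. So its Fourier transform is bounded by $1$, and (a) follows.

For $0<r<1$, the summable sequence $r^{|n|}\mu_n$ is an average of modulations of $\mu$, so it satisfies the same inequality. Since
\[
(u\star v)(nh)=\int_0^h\sum_ku(y+kh)\,v(y+(n+k)h)\,dy,
\]
we get $|\sum r^{|n|}\mu_n\phi(nh)|\le\|\phi\|_A$. Letting $r\to1$ proves (b).

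For (c), factor each $U_{ij}$ so that the numbers $t_l=\|a_l\|_p\|b_l\|_q/\delta$ have sum less than $1$. Rescale so that $\|a_l\|_p=\sqrt\delta\,t_l^{1/p}$ and $\|b_l\|_q=\sqrt\delta\,t_l^{1/q}$. Use disjoint index sets for different pairs $(i,j)$, and set the remaining entries equal to zero.
\end{proof}

\subsection{The Discrete Problem}

Put $\Pi U=(\widehat U(-n))_{n\ge0}$, and identify a holomorphic function on $\D$ with its Taylor sequence. For a nonzero polynomial $P$, let $E(P)\subset\ell^p$ be the span of the sequences that represent the functionals $G\mapsto G^{(k)}(\xi)$, where $\xi\in\D$ is a zero of $P$ of order greater than $k$. Let $E(P)^\perp$ be its annihilator in $\ell^q$. If $P$ has no zeros on $\T$, the residue theorem gives
\begin{equation}\label{residue}
E(P)=\{\Pi(zB/P)\mid B\text{ holomorphic near }\overline\D\}.
\end{equation}

\begin{defin}
A \emph{system} consists of $D_1,\dots,D_m\in C^\infty(\T)$ and functions $G_1,\dots,G_m$ that are holomorphic near $\overline\D$ and have no zeros on $\T$. Let $Q$ be the monic polynomial whose zeros are the common zeros of the $G_j$ in $\D$, with multiplicity. The system is \emph{$\tau$-solvable} if there is a nonzero polynomial multiple $P$ of $Q$ such that, for all $i$ and $j$,
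\[
\dist_{\ell^p}(\Pi D_i,E(P))<\tau,\qquad\dist_{\ell^q}(G_j,E(P)^\perp)<\tau .
\]
\end{defin}

\begin{prop}\label{propdisc}
(a) Let $1\le p<\infty$, $p\ne2$. A system with $[D_iG_j]<\delta$ for all $i,j$ is $4m^2\sqrt\delta$-solvable.

(b) Let $p=\infty$. Given $m,\eta,C_0$, there is $\delta>0$ with the following property. Suppose that $[D_iG_j]<\delta$ for all $i,j$, and that there are polynomials $G_j^0$ with
\[
\|G_j-G_j^0\|_1\le\eta,\qquad\|\psi\circ G_j^0\|_1\le C_0\Lip(\psi)
\]
for every smooth Lipschitz $\psi:\C\to\C$ with $\psi(0)=0$. Then the system is $18\eta$-solvable.
\end{prop}

It is essential that no bound on the $D_i$ is assumed. The proof occupies Sections \ref{secflat} and \ref{secriesz}.

\subsection{Proof of Proposition \ref{propkey}, given Proposition \ref{propdisc}}

\begin{proof}
{\it Step 1: damping.} Write $v^\eps=e^{-\eps|x|}v$. For $f\in L^p(\R_+)$ and $g\in L^q(\R_+)$, we claim that
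\begin{equation}\label{damp}
\|f^\eps\star g^\eps-(f\star g)^\eps\|_A\to0\qquad\text{as }\eps\to0 .
\end{equation}
If $1<p<\infty$, both terms tend to $f\star g$. For the second term, note that $e^{-\eps|x|}$ is the average of $e^{i\eps tx}$ against the Cauchy distribution in $t$, and that modulation is isometric and strongly continuous for $\|\cdot\|_A$. If $p=1$ or $\infty$, the difference at $x$ has modulus at most
\[
\int|f(y)g(x+y)|\big(1-e^{-2\eps\min(y,x+y)}\big)\,dy .
\]
This tends to zero uniformly in $x$, since one of $f,g$ is integrable and the other is bounded.

{\it Step 2: discretization.} For $0<h<1$, take the Poisson averages
\[
(P_hv)_n=\int_0^\infty v(hx)\frac{x^ne^{-x}}{n!}\,dx,\qquad\text{so that}\qquad
\sum_{n\ge0}(P_hv^\eps)_nz^n=\frac1h\,\Lap v\Big(\eps+\frac{1-z}h\Big).
\]
The last function is holomorphic near $\overline\D$. Define
\[
F_i=h^{1/p}\sum_n(P_hf_i^\eps)_nz^{-n},\quad
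G_j=h^{1/q}\sum_n(P_hg_j^\eps)_nz^n,\quad
A_{ij}=\sum_n\big(P_h(f_i\star g_j)^\eps\big)_nz^{n+1}.
\]
The circles $\eps+(1-\T)/h$ meet only at $\eps$. So if we exclude countably many $\eps$, and then countably many $h$, no $G_j$ vanishes on $\T$. By \eqref{compat}, $R_i=A_{ij}/G_j$ does not depend on $j$. Therefore $QR_i/z$ is holomorphic near $\overline\D$, and $\Pi R_i\in E(Q)$ by \eqref{residue}. Put $D_i=F_i-R_i$. This gives a system, and
\[
D_iG_j=F_iG_j-A_{ij}.
\]

Let $\iota:\ell^r\to L^r(\R_+)$ be the isometry $\iota c=h^{-1/r}\sum c_n\chi_{[nh,(n+1)h)}$. The operators $v\mapsto\sum(P_hv)_n\chi_{[nh,(n+1)h)}$ are contractions on every $L^r$, and they tend to the identity on each $e_s$ as $h\to0$. The $e_s$ span a dense subspace of $L^r$ for $r<\infty$, and of $C_0([0,\infty))$. Hence $\iota\Pi F_i\to f_i^\eps$ in $L^p$ and $\iota G_j\to g_j^\eps$ in $L^q$. Moreover,
\[
\widehat{F_iG_j}(n)=(\iota\Pi F_i\star\iota G_j)(nh).
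\]

Let $a=(f_i\star g_j)^\eps$. Since $g_j$ is regular, $a''$ is bounded. Also $|a(x)|\le Ce^{-\eps x}$. The gamma distribution with parameter $n$ has mean and variance $n$, so
\[
|\widehat{A_{ij}}(n)-a(nh)|\le C\min\{nh^2,(1+\eps h)^{-n}\},\qquad n\ge1,
\]
and the difference is zero for $n\le0$. Splitting at $n=h^{-5/4}$ shows that its $\ell^2$ norm tends to zero with $h$. Lemma \ref{lemnorm} now gives
\[
\limsup_{h\to0}\,[D_iG_j]\le\|f_i^\eps\star g_j^\eps-(f_i\star g_j)^\eps\|_A .
\]
By \eqref{damp}, we can make $[D_iG_j]$ as small as we wish by choosing first $\eps$ and then $h$.

{\it Step 3: solvability.} Fix $\eta'>0$. If $p<\infty$, Proposition \ref{propdisc}(a) shows that the system is $18\eta'$-solvable for suitable small $\eps$ and $h$. If $p=\infty$, first choose bounded compactly supported $g_j^0$ with $\|g_j-g_j^0\|_{L^1}<\eta'$, and let $G_j^0$ have coefficients $\int_{nh}^{(n+1)h}g_j^0$. For small $\eps$ and $h$,
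\[
\|G_j-G_j^0\|_1\le\|\iota G_j-g_j^0\|_{L^1}<\eta' .
\]
Also $\|G_j^0\|_2=O(h^{1/2})$ and $\|(G_j^0)'\|_2=O(h^{-1/2})$. So \eqref{carlson}, with $r=1$ and $N=1/h$, provides a constant $C_0$ independent of $\eps$ and $h$. Proposition \ref{propdisc}(b) then gives the same conclusion.

Let $P$ be the resulting polynomial. Since $\Pi R_i\in E(P)$, we have $\dist(\Pi F_i,E(P))<18\eta'$. Discard the zeros of $P$ outside $\D$. The basis $\Pi(z^k/P)$, $1\le k\le\deg P$, of $E(P)$ depends continuously on $P$, and $\dist(G_j,E(P)^\perp)$ is the norm of $G_j$ as a functional on $E(P)$. So we may perturb $P$ to have simple nonzero zeros, keeping the estimates for $\Pi F_i$ and $G_j$.

{\it Step 4: return to the half-line.} Let $\widetilde Z=\{s\mid P(e^{-hs})=0\}\subset\C_+$. If $G\in E(P)^\perp$, then $\Lap(\iota G)$ vanishes on $\widetilde Z$. If $s\in\widetilde Z$, the image under $\iota$ of the sequence $(e^{-hsn})_n$ is $e_s$ times a bounded $h$-periodic function. For $p<\infty$, Fej\'er's theorem puts this image in the closed span of $\{e_t\mid t\in\widetilde Z\}$. For $p=\infty$, first apply the contraction $h^{-1}\int_0^hT_x\,dx$. It makes the periodic factor continuous, and it moves $f_i^\eps$ by $o(1)$ as $h\to0$. With $\eta'=\eta/20$ and $h$ small, a large finite subset $Z$ of $\widetilde Z$ has the required properties.
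\end{proof}

\section{Flat Polynomials}\label{secflat}

In this section $1\le p<2$. Kahane \cite{Kah} proved that there are polynomials $P_N$ of degree $N-1$, with unimodular coefficients, such that $N^{-1/2}|P_N|\to1$ uniformly on $\T$. Put
\begin{equation}\label{xy}
x_N=N^{-1/p}\,\overline{P_N},\qquad y_N=N^{-1/q}P_N .
\end{equation}
Then $\|x_N\|_p=\|y_N\|_q=1$. Uniformly on $\T$, we have $x_N\to0$, $x_Ny_N\to1$ and $|y_N|\sim N^\gamma$, where $\gamma=1/p-1/2>0$.

\begin{proof}[Proof of Proposition \ref{propdisc}(a) for $p<2$]
Let $\tau=m\sqrt\delta$, and write $D_iG_j=\sum_la_{il}b_{jl}$ as in Lemma \ref{lemnorm}(c).

{\it Step 1: factoring $D_i$ itself.} For $1\le j\le m$, put
\[
\theta_j(z)=N^{-1/2}P_N(z^{N^j}),\qquad\psi_j=\frac1m+\overline{\theta_j}-\frac1m\sum_{k=1}^m\overline{\theta_k} .
\]
Then $\sum_j\psi_j=1$. We have $\|\theta_j\|_q=N^{-\gamma}$, $\|\overline{\theta_j}\theta_k\|_q=N^{-2\gamma}$ for $j\ne k$, and $|\theta_j|^2\to1$ uniformly. Hence $\|\psi_j(1+\theta_k)-\delta_{jk}\|_q\to0$. Set
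\[
\widetilde G_k=(1+\theta_k)G_k,\qquad v_{jl}=\psi_jb_{jl}/G_j .
\]
Then $D_i=\sum_{j,l}a_{il}v_{jl}$. As $N\to\infty$, we have $\widetilde G_k\to G_k$ and $v_{jl}\widetilde G_k\to\delta_{jk}b_{jl}$ in $\|\cdot\|_q$. Fix a large $N$, and relabel the pairs $(j,l)$ by one index. We obtain
\[
D_i=\sum_{l=1}^na_{il}v_l,\quad\|(a_{il})_l\|_p<2m\tau,\quad\|(v_l\widetilde G_j)_l\|_q<2\tau,\quad\|\widetilde G_j-G_j\|_q<\tau .
\]
At the cost of an arbitrarily small change in the $D_i$, we may assume that the $a_{il}$ and $v_l$ are trigonometric polynomials.

{\it Step 2: an approximate common factor.} Fix $\kappa>0$. Start with $U_i=D_i$ and $\Omega=1$. For $l=1,\dots,n$ in turn, replace
\[
U_i\ \text{ by }\ U_i-z^{-L}a_{il}\,x_N(z^K),\qquad\Omega\ \text{ by }\ \Omega+z^Lv_l\,y_N(z^K),
\]
choosing at each stage first $N$, then $K$, then $L$ large. The product $U_i\Omega$ changes by
\[
z^LU_iv_l\,y_N(z^K)-z^{-L}a_{il}\Omega\,x_N(z^K)-a_{il}v_l\,(x_Ny_N)(z^K).
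\]
The first term is a polynomial vanishing at $0$. The second is uniformly small, and the third is uniformly close to $-a_{il}v_l$. By separation of scales, the increments of $U_i$ and of $\widetilde G_j\Omega$ have norms close to $\|a_{il}\|_p$ and $\|v_l\widetilde G_j\|_q$. Up to arbitrarily small errors, these norms add as they would for disjoint spectra. At the end, $\Omega$ is a polynomial and
\[
U_i\Omega=zB_i+r_i,\quad\sup_\T|r_i|<\kappa^2,\quad\|U_i-D_i\|_p<2m\tau,\quad\|\widetilde G_j(\Omega-1)\|_q<2\tau,
\]
where $B_i$ is a polynomial and $r_i$ is a trigonometric polynomial.

{\it Step 3: removing the error.} We add a dominant term of high degree; a similar device is used in \cite{LLZ}. Let $\Omega_1=\Omega+\kappa z^Ny_N$, with a new large $N$. Then
\[
\|\widetilde G_j(\Omega_1-\Omega)\|_q\le\kappa\|\widetilde G_j\|_1 .
\]
On $\T$ we have $|\Omega_1|\sim\kappa N^\gamma$, and $|\Omega_1'|\le C\kappa N^{1+\gamma}$ by Bernstein's inequality. So for large $N$, the function $\Delta_i=r_i/\Omega_1$ satisfies
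\[
\|\Delta_i\|_2+N^{-1}\|\Delta_i'\|_2\le C\kappa N^{-\gamma},
\]
with $C$ absolute. By \eqref{carlson}, $\|\Delta_i\|_p\le CC_p\kappa$. Now $(U_i-\Delta_i)\Omega_1$ is a polynomial vanishing at $0$, so $\Pi(U_i-\Delta_i)\in E(\Omega_1)$ by \eqref{residue}. Also $\widetilde G_j\Omega_1\in E(Q\Omega_1)^\perp$. The $\widetilde G_j$ were fixed before $\kappa$. Thus for small $\kappa$, the choice $P=Q\Omega_1$ shows that the system is $4m\tau$-solvable.
\end{proof}

\section{Riesz Products}\label{secriesz}

In this section $2<p\le\infty$.

\subsection{From Approximate Zeros to Exact Zeros}

Let $\Gamma_L$ be the group of $L^{\rm th}$ roots of unity, and $m_L$ its uniform probability measure. A subset $\{\omega_k\}$ is \emph{quasi-independent} if $\prod\omega_k^{n_k}\ne1$ whenever the $n_k\in\{0,\pm1\}$ are not all zero. Such sets are Sidon sets with an absolute constant. The Sidon constant of a finite union is bounded in terms of the number of sets and their constants \cite{Dru,GH}. We use these facts in the following form.

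\begin{thm}\label{sidon}
For each $k$ there is a constant $S(k)$, independent of $L$, with this property. If $W\subset\Gamma_L$ is a union of $k$ quasi-independent sets, then every function $\phi$ on $W$ is the restriction of a polynomial $r$ with $\deg r<L$ and $\|r\|_1\le S(k)\max|\phi|$.
\end{thm}

\begin{lem}\label{lemsample}
Fix a system, a finite set $\mathcal C\subset\D\setminus\{0\}$, and $B,\eta>0$. There is $\delta>0$ with the following property. Let $u_{ic}\in C^\infty(\T)$ for $c\in\mathcal C$, and let $V_j(z,\zeta)=\sum_{k\ge1}V_{jk}(z)\zeta^k$ be finite sums with $V_{jk}\in C^\infty(\T)$. Suppose that, for all $c$ and $j$,
\begin{equation}\label{hyp1}
\int\sum_i|u_{ic}|<B,\qquad\int|G_j+V_j(\cdot,c)|^2\sum_i|u_{ic}|<\delta,
\end{equation}
and that on $\T^2$, for all $i$ and $j$,
\begin{equation}\label{hyp2}
\|V_j\|_q<\tau,\qquad\Big\|D_i(z)-\sum_c\frac{u_{ic}(z)}{1-c\bar\zeta}\Big\|_p<\tau .
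\end{equation}
Then the system is $(\tau+\eta)$-solvable.
\end{lem}

\begin{proof}
The inequalities are strict, so we may assume that $u_{ic}$ and $V_{jk}/Q$ are trigonometric polynomials. For large $L$, the function
\[
\Theta_j(z)=\big(G_j(z)+V_j(z,z^L)\big)/Q(z)
\]
is holomorphic near $\overline\D$. Let $\gamma_c$ be the principal $L^{\rm th}$ root of $c$, so that $\gamma_c\to1$. Put $\phi_{jc}(\omega)=\Theta_j(\gamma_c\omega)$ for $\omega\in\Gamma_L$, and $\mu_c=\sum_i|u_{ic}|\,m_L$. For large $L$, the mass of $\mu_c$ is less than $B$, and
\begin{equation}\label{small}
\int|\phi_{jc}|^2\,d\mu_c<\delta\max_\T|Q|^{-2}.
\end{equation}

{\it Claim.} Let $\kappa>0$. If $\delta$ is small, depending only on $p,m,B,Q,\kappa$, and $L$ is large, then for each $c$ there are a set $W_c\subset\Gamma_L$, measures $\nu_{ic}$ on $W_c$, and polynomials $r_{jc}$ of degree less than $L$, such that
\begin{equation}\label{claim}
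\Big\|\Big(\int\omega^n\,d(\nu_{ic}-u_{ic}m_L)\Big)_{0\le n<L}\Big\|_{\ell^p}\le\kappa,\qquad r_{jc}=\phi_{jc}\text{ on }W_c,\qquad\|r_{jc}\|_q\le\kappa .
\end{equation}

To prove this, fix $c$ and drop it from the notation. Make $N$ independent draws. Each draw gives $\omega$ with probability $\mu(\{\omega\})/B$, and is blank with the remaining probability. Let $W$ be the set of points $\omega_k$ drawn, and put
\[
\nu_i=\frac BN\sum_k\frac{u_i(\omega_k)}{\sum_l|u_l(\omega_k)|}\,\delta_{\omega_k}.
\]
Each moment of $\nu_i$ is an average of $N$ independent variables bounded by $B$. Its mean is the corresponding moment of $u_im_L$.

Suppose $p<\infty$, and take $N=\lceil AL^{2/p}\rceil$. By Hoeffding's inequality, the $p^{\rm th}$ power of the first norm in \eqref{claim} has expectation at most $C_pLB^pN^{-p/2}\le C_pB^pA^{-p/2}$. Let $r_j$ be the polynomial of degree less than $L$ that equals $\phi_j$ on $W$ and $0$ on $\Gamma_L\setminus W$. By H\"older's inequality and Parseval's identity,
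\[
\|r_j\|_q^2\le L^{2/q-1}\|r_j\|_2^2=L^{-2/p}\sum_{\omega\in W}|\phi_j(\omega)|^2 .
\]
By \eqref{small}, this has expectation $O(A\delta)$. Choose $A$ large and then $\delta$ small. Markov's inequality gives \eqref{claim}, for all $i$ and $j$, with positive probability.

Suppose $p=\infty$. Before drawing, replace the $u_i$ by zero on the set where $\max_j|\phi_j|>\delta^{1/4}$. By \eqref{small}, this changes their moments by $O(\sqrt\delta)$. Take $N=\lceil A\log L\rceil$, where $A$ is an integer. If $A$ is large in terms of $B/\kappa$, Hoeffding's inequality shows that all $mL$ moments are within $\kappa/2$ of their means, with probability tending to $1$. Divide the draws into at most $3A$ groups of size at most $\frac12\log L$. Each point has probability $O(1/L)$, so a given nontrivial relation among draws has probability $O(1/L)$. There are at most $3A\cdot3^{(\log L)/2}=o(L)$ relations within the groups. So with probability tending to $1$, every group is quasi-independent. Theorem \ref{sidon} then gives $\|r_j\|_1\le S(3A)\delta^{1/4}$, which is at most $\kappa$ for small $\delta$. The claim is proved.

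Now let
\[
P(z)=Q(z)\prod_c\prod_{\omega\in W_c}(z-\gamma_c\omega),
\]
and let $\ell_c$ be the Lagrange polynomials of the set $\mathcal C$. The function
\[
Q(z)\Big(\Theta_j(z)-\sum_c\ell_c(z^L)\,r_{jc}(z/\gamma_c)\Big)
\]
lies in $E(P)^\perp$. Its distance from $G_j$ is at most
\[
\|V_j(z,z^L)\|_q+\kappa\|Q\|_1\sum_c\|\ell_c\|_1/|c| .
\]

Next, the sequence $\big(\sum_c\gamma_c^n\int\omega^nd\nu_{ic}\big)_{n\ge0}$ lies in $E(P)$. Replacing $\nu_{ic}$ by $u_{ic}m_L$ moves it by at most $\kappa\sum_c(1-|c|)^{-1}$ in $\ell^p$. If $n=kL+t$ with $|t|\le L/2$, and $L$ is large, then
\[
\gamma_c^n\int\omega^nu_{ic}\,dm_L=c^k\gamma_c^t\,\widehat{u_{ic}}(-t).
\]
Only boundedly many $t$ contribute, and $\gamma_c\to1$. So the new sequence differs by $o(1)$ in $\ell^p$ from $\Pi\big(\sum_cu_{ic}/(1-cz^{-L})\big)$. Choose $\kappa$ so that both error terms containing it are less than $\eta/2$, and let $L\to\infty$. The result follows from \eqref{hyp2} by separation of scales.
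\end{proof}

\subsection{Auxiliary Variables}\label{subaux}

Let $w=(w_{lk})\in\T^{dJ}$, where $1\le l\le d$ and $1\le k\le J$. For $\sigma\in\C^d$, define
\[
X_l=J^{-1/q}\sum_kw_{lk},\qquad
\Lambda_\sigma=\prod_{l,k}\Big(1+J^{-1/p}(\sigma_l\bar w_{lk}+\bar\sigma_lw_{lk})\Big)=\sum_{\alpha,\alpha'}\sigma^\alpha\bar\sigma^{\alpha'}Y_{\alpha,\alpha'}(w).
\]
The $X^\alpha$ have pairwise disjoint spectra, and so do the $Y_{\alpha,\alpha'}$. Counting terms gives
\begin{equation}\label{XY}
\|X^\alpha\|_q\le(\alpha!)^{1/p},\qquad\|Y_{\alpha,\alpha'}\|_p\le(\alpha!\,\alpha'!)^{-1/p}.
\end{equation}
For the first bound, note that the multinomial coefficients of degree $n$ are at most $n!$ and have sum $J^n$.

Let $\Sigma\subset\C^d$ be compact; if $p=\infty$, assume that $|\sigma_l|\le1/2$ on $\Sigma$. For $\sigma\in\Sigma$ and large $J$, $\Lambda_\sigma$ is a probability density under which the $w_{lk}$ are independent, with means $J^{-1/p}\sigma_l$. So $X_l$ has mean $\sigma_l$, and the norm of $X_l-\sigma_l$ in $L^r(\Lambda_\sigma)$ is $O(J^{1/2-1/q})$ for each $r<\infty$. Since $q<2$, for every $\alpha$ we have
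\begin{equation}\label{conc}
\int|X^\alpha-\sigma^\alpha|^2\Lambda_\sigma\to0\qquad\text{as }J\to\infty,\text{ uniformly on }\Sigma .
\end{equation}

The next lemma removes the dependence of $\Lambda_\sigma$ on $\bar\sigma$. It is a complex variant of the lemma of Kahane used in \cite{LO}.

\begin{lem}\label{lemrho}
Let $\Sigma\subset\C^d$ be compact, with $|\sigma_l|\le1/4$ on $\Sigma$ if $p=\infty$. For every $\eta>0$ there are a finite set $\mathcal C\subset\{1/2\le|c|<1\}$ and scalars $\rho_c$ such that, for all $J$ and all $\sigma\in\Sigma$,
\[
\Big\|\sum_c\rho_c\frac{\Lambda_{\sigma/c}(w)}{1-c\bar\zeta}-\sum_\alpha\sigma^\alpha\bar\zeta^{|\alpha|}Y_{\alpha,0}(w)\Big\|_p<\eta .
\]
\end{lem}

\begin{proof}
Let $\Psi_{ab}$ be the part of $\Lambda_\sigma$ with $|\alpha|=a$ and $|\alpha'|=b$. By \eqref{XY},
\[
\|\Psi_{ab}\|_p\le\|\sigma\|_{\ell^p}^{a+b}(a!\,b!)^{-1/p}\le C4^{-a-b},
\]
with $C$ independent of $J$ and of $\sigma\in\Sigma$. Also
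\[
\frac{\Lambda_{\sigma/c}}{1-c\bar\zeta}=\sum_{k,a,b\ge0}c^{k-a}\bar c^{\,-b}\,\bar\zeta^k\Psi_{ab}.
\]
Consider the vectors $v_c=(c^{k-a}\bar c^{\,-b}4^{-a-b})_{k,a,b}$ in $\ell^1$, for $1/2\le|c|<1$. It suffices to show that their closed span contains the vector $v$ with entries $4^{-a}$ where $k=a$ and $b=0$, and zero elsewhere.

Average $v_c$ over the circle $|c|^{-2}=t$. The result $v(t)$ has entries $t^b4^{-k-2b}$ where $a=k+b$, and zero elsewhere. The function $v(t)$ extends holomorphically to $|t|<16$, and it lies in the closed span for $1<t\le4$. By the identity theorem, so does $v(0)=v$.
\end{proof}

We can now show that common zeros in auxiliary variables are as good as common zeros in the disc.

\begin{lem}\label{lemaux}
Given a system, let $D_i=\sum_rD_{ir}$ be finite sums of smooth functions, let $\sigma_{ir}:\T\to\C^d$ be smooth, and let
\[
\Phi_j(z,\sigma)=G_j(z)+\sum_{\alpha\ne0}\Phi_{j\alpha}(z)\sigma^\alpha
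\]
be polynomials in $\sigma$ with smooth coefficients. Suppose that $\Phi_j(z,\sigma_{ir}(z))=0$ for all $i,j,r$ and all $z\in\T$. If $p=\infty$, suppose also that the coordinates of $\sigma_{ir}$ have modulus at most $1/4$ wherever $D_{ir}\ne0$. If
\[
\Big\|\big((\alpha!)^{1/p}\|\Phi_{j\alpha}\|_q\big)_{\alpha\ne0}\Big\|_{\ell^q}<\tau,\qquad
\Big\|\Big((\alpha!)^{-1/p}\Big\|\sum_rD_{ir}\sigma_{ir}^\alpha\Big\|_p\Big)_{\alpha\ne0}\Big\|_{\ell^p}<\tau
\]
for all $i$ and $j$, then the system is $\tau$-solvable.
\end{lem}

\begin{proof}
Apply Lemma \ref{lemrho}, with a small $\eta$, to the union of the sets $\sigma_{ir}(\operatorname{supp}D_{ir})$. Put
\[
u_{ic}(z,w)=\rho_c\sum_rD_{ir}(z)\Lambda_{\sigma_{ir}(z)/c}(w),\qquad V_j(z,w,\zeta)=\Phi_j(z,\zeta X(w))-G_j(z).
\]
For large $J$, the integrals $\int\sum_i|u_{ic}|$ are less than a constant $B$ that is independent of $J$. Since $\Phi_j(z,\sigma_{ir}(z))=0$, \eqref{conc} gives
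\[
\int|\Phi_j(z,cX)|^2\sum_i|u_{ic}|\to0\qquad\text{as }J\to\infty .
\]
By \eqref{XY}, $\|V_j\|_q$ is at most the first norm in the hypothesis.

Since $p>2$, the $\ell^p$ norm of the Fourier coefficients of a function is at most its $L^p$ norm. Applied in the variable $z$, this shows that $\|U\|_p\le\sup_z\|U(z,\cdot)\|_p$. So by Lemma \ref{lemrho}, the function $\sum_cu_{ic}/(1-c\bar\zeta)$ is within $\eta\sup\sum_r|D_{ir}|$ of
\[
D_i+\sum_{\alpha\ne0}\Big(\sum_rD_{ir}\sigma_{ir}^\alpha\Big)\bar\zeta^{|\alpha|}Y_{\alpha,0}.
\]
By \eqref{XY}, the $p$-norm of the sum over $\alpha\ne0$ is at most the second norm in the hypothesis.

Now make the choices in order. Take $\eta$ so small that the bounds in \eqref{hyp2} hold, with the extra variable $w$ and for all $J$, with $\tau-\eta$ in place of $\tau$. This fixes $\mathcal C$ and $B$, and hence the $\delta$ of Lemma \ref{lemsample}. Take $J$ so large that \eqref{hyp1} holds. Finally, eliminate $w$ by separating scales, and apply Lemma \ref{lemsample}.
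\end{proof}

\subsection{Proof of Proposition \ref{propdisc}(a) for $p>2$}

\begin{proof}
A smooth curve has zero area. So after adding arbitrarily small constants, we may assume that the $D_i$ do not vanish. Write $D_iG_j=\sum_{l=1}^na_{il}b_{jl}$ as in Lemma \ref{lemnorm}(c), and put $t_i=(a_{il}/D_i)_{l=1}^n$. We use Lemma \ref{lemaux} with the variables $\sigma_0,\dots,\sigma_n$. For positive integers $k,N$ and $\omega\in\Gamma_N$, set
\[
\Phi_j=G_j-(k!)^{-1/p}\sigma_0^k\sum_{l=1}^nb_{jl}\sigma_l,\qquad D_{i\omega}=\frac{D_i}N,\qquad\sigma_{i\omega}=\big((k!)^{1/(pk)}\omega,\ \omega^{-k}t_i\big).
\]
Then $\Phi_j(z,\sigma_{i\omega}(z))=0$, and the first norm in Lemma \ref{lemaux} is $\|(b_{jl})_l\|_q\le m\sqrt\delta$.

For a multi-index $(\alpha_0,\alpha)$,
\[
\sum_\omega D_{i\omega}\sigma_{i\omega}^{(\alpha_0,\alpha)}=(k!)^{\alpha_0/(pk)}D_it_i^\alpha\qquad\text{if }\alpha_0\equiv k|\alpha|\pmod N,
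\]
and the sum is zero otherwise. We have $\|D_it_i^\alpha\|_p\le C^{1+|\alpha|}$, because $\|\cdot\|_1$ is an algebra norm. By dominated convergence, as $N\to\infty$ the $p^{\rm th}$ power of the second norm in Lemma \ref{lemaux} tends to
\[
\sum_{\alpha\ne0}\frac{(k!)^{|\alpha|}}{(k|\alpha|)!}\,\frac{\|D_it_i^\alpha\|_p^p}{\alpha!}.
\]
The first factor is at most $1$, and it tends to $0$ as $k\to\infty$ when $|\alpha|\ge2$. So the sum tends to $\sum_l\|a_{il}\|_p^p\le(m\sqrt\delta)^p$. Taking $k$ and then $N$ large, we find that the system is $2m\sqrt\delta$-solvable. This leaves room for the initial perturbation.
\end{proof}

\subsection{Proof of Proposition \ref{propdisc}(b)}

\begin{proof}
Constants $C$ will depend only on $m$, $\eta$ and $C_0$. Choose a smooth $\varphi:\C\to[0,1]$ with $\varphi(\xi)=1$ for $|\xi|\le2\eta$ and $\varphi(\xi)=0$ for $|\xi|\ge3\eta$. Put $\chi_j=\varphi\circ G_j^0$. The hypothesis on $G_j^0$ gives, for $k\ge0$,
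\[
\|(1-\chi_j)(G_j^0)^{-k-1}\|_1\le C(k+1)(2\eta)^{-k},\qquad\|\chi_j(G_j^0)^k\|_1\le C(k+1)(3\eta)^k .
\]
Expanding in powers of $G_j-G_j^0$, we obtain
\[
\|(1-\chi_j)/G_j\|_1\le C,\qquad\|\chi_jG_j^k\|_1\le C(5\eta)^k .
\]
Let $\chi=\prod_j\chi_j$ and $G=(G_1,\dots,G_m)$. We have $1-\chi=\sum_j(1-\chi_j)\prod_{l<j}\chi_l$ and $\|D_iG_j\|_\infty<\delta$. Therefore
\[
\|(1-\chi)D_i\|_\infty\le C\delta,\qquad\|\chi D_iG^\alpha\|_\infty\le C\delta(5\eta)^{|\alpha|}\quad(\alpha\ne0).
\]
Moreover, $|G_j|\le4\eta$ wherever $\chi\ne0$. Apply Lemma \ref{lemaux} to the system $(\chi D_i,G_j)$, with a single index $r$, with $\sigma_{ir}=G/(16\eta)$, and with $\Phi_j=G_j-16\eta\sigma_j$. For small $\delta$ this system is $17\eta$-solvable, and the original one is $18\eta$-solvable.
\end{proof}

\section{Proofs of the Main Results}\label{secpfs}

\subsection{Proof of Theorem \ref{thmLp}}

\begin{proof}
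Differentiating the eigenvalue equation shows that the eigenvalues of $H$ are $\lambda_s=1/(\beta+s)$ for $s\in\C_+$, with eigenspaces $\C e_s$. Let $W_sf=e_s*f$. For $t\ne s$,
\begin{equation}\label{Ws}
W_se_t=\frac{e_t-e_s}{s-t}.
\end{equation}
Testing on exponentials gives $(H-\lambda_s)(W_s-\lambda_s)=\lambda_s^2$. So $H-\lambda_s$ is surjective, and for an invariant subspace $\M$,
\begin{equation}\label{equiv}
(H-\lambda_s)\M=\M\quad\Longleftrightarrow\quad W_s\M\subseteq\M+\C e_s .
\end{equation}
All four conditions hold for the whole space, with $\M_n=\E(\{1,\dots,n\})$. So assume that $\M$ is proper. Then $e_s\notin\M$ for some $s$.

(i) $\Rightarrow$ (ii) is clear.

(ii) $\Rightarrow$ (iii). A lower limit of invariant subspaces is invariant. Choose $e_s\notin\M$. By (ii), $\dist(e_s,\M_n)$ is bounded below for large $n$. Let $f\in\M$, and take $f_n\in\M_n$ with $f_n\to f$. By \eqref{Ws}, there are scalars $c_n$ with $W_sf_n-c_ne_s\in\M_n$. They are bounded, since $|c_n|\dist(e_s,\M_n)\le\|W_sf_n\|$. If $c$ is a subsequential limit, then $W_sf-ce_s\in\M$ by (ii). Now use \eqref{equiv}.

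(iii) $\Leftrightarrow$ (iv). The operators induced by $H-\lambda_s$ on the quotient are surjective. By the stability of the semi-Fredholm index, the dimension of their kernels does not depend on $s\in\C_+$. If $(H-\lambda_s)\M=\M$, the kernel is spanned by the class of $e_s$, and (iv) follows. Conversely, assume (iv) and choose $e_s\notin\M$. Then every $v$ with $(H-\lambda_s)v\in\M$ lies in $\M+\C e_s$, and (iii) follows.

(iii) $\Rightarrow$ (i). For $p=2$ this is classical. The transform of \cite{AM} takes $\M$ to $H^2\ominus\theta H^2$ with $\theta$ inner, and takes monomials to multiples of kernel functions. The function $\theta$ is a pointwise limit of finite Blaschke products with simple zeros, and the corresponding projections converge strongly \cite[pp.~34--37]{Nik}.

Let $p\ne2$. Surjectivity is an open condition, so both sides of \eqref{equiv} hold for all $s$ in a nonempty open set. For such an $s$ and for $f\in\M$, there is a scalar $c$ with $W_sf-ce_s\in\M$. Hence
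\[
\Lap(f\star g)(s)=\ip{W_sf}{g}=c\,\Lap g(s)\qquad\text{for all }g\in\M^\perp .
\]
By analytic continuation, \eqref{compat} holds whenever $f_i\in\M$ and $g_j,g_k\in\M^\perp$.

Choose a dense sequence $(f_i)$ in $\M$. Since $\M^\perp$ is invariant under right translations, the regular elements of its unit ball are weak-* dense in that ball. So there are nonzero regular $g_j\in\M^\perp$, of norm at most $1$, with
\begin{equation}\label{norming}
\dist(f,\M)=\sup_j|\ip f{g_j}|\qquad\text{for all }f\in L^p(\R_+).
\end{equation}
Apply Proposition \ref{propkey} with $m=n$ and $\eta=1/n$ to get $\eps_n$ and $\M_n=\E(Z_n)$. Then $\dist(f_i,\M_n)\to0$ for each $i$, so $\limsup\dist(f,\M_n)\le\dist(f,\M)$ for every $f$. On the other hand, for $j\le n$,
\begin{equation}\label{lower}
(1+1/n)\dist(f,\M_n)\ge|\ip{e_{\eps_n}f}{g_j}|-\|f\|/n .
\end{equation}
With \eqref{norming}, this gives $\liminf\dist(f,\M_n)\ge\dist(f,\M)$.
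\end{proof}

\subsection{Proofs of Theorems \ref{thmC} and \ref{thmI}}

Here $p=\infty$ and $q=1$. In this case \eqref{compat} follows from the vanishing hypothesis of Proposition \ref{propkey}, because $(f\star g_j)*g_k=(f\star g_k)*g_j$ by Fubini's theorem.

\begin{proof}[Proof of Theorem \ref{thmI}]
Recall that $\dist(g,\E(Z)^\perp)$ is the norm of $g$ as a functional on $\E(Z)$. If $I=\{0\}$, take $Z_n=\{1,\dots,n\}$. Otherwise, choose a dense sequence of nonzero regular elements $g_j$ of $I$. The space $I^\perp\subset L^\infty$ is invariant under $(T_x)$, so its unit ball contains a weak-* dense sequence of continuous functions $f_i$.

Apply Proposition \ref{propkey} with $m=n$ and $\eta=1/n$. Then $\dist(g_j,\E(Z_n)^\perp)\to0$ for each $j$, so $\limsup\dist(g,\E(Z_n)^\perp)\le\dist(g,I)$ for every $g$. Testing $g$ on the approximants to $e_{\eps_n}f_i$ gives
\[
\liminf_n\dist(g,\E(Z_n)^\perp)\ge\sup_i|\ip{f_i}g|=\dist(g,I).\qedhere
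\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Invariance is clearly necessary. Let $\M\subseteq C([0,\infty])$ be invariant, let $\M_0=\{f\in\M\mid f(\infty)=0\}$, and let $I$ be the annihilator of $\M_0$ in $L^1(\R_+)$. There are finite sets $Z_n$ such that
\[
\dist(f,\E(Z_n))\to0\quad(f\in\M_0),\qquad\dist(g,\E(Z_n)^\perp)\to0\quad(g\in I).
\]
If $I=\{0\}$, take $Z_n=\{1,\dots,n\}$. Otherwise apply Proposition \ref{propkey} to a dense sequence in $\M_0$ and a dense sequence of nonzero regular elements of $I$.

A measure on $[0,\infty]$ that annihilates $\M_0$ is a weak-* limit of measures $g\,dx+c\,\delta_\infty$ of no larger norm, with $g\in I$. To see this, convolve its part on $[0,\infty)$ with an approximate identity supported in $(0,\infty)$. Since $\delta_\infty$ annihilates every $\E(Z_n)$, it follows by duality that $\E(Z_n)$ tends strongly to $\M_0$ in $C([0,\infty])$.

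If $\M\ne\M_0$, then $\M=\C1+\M_0$, because $T_xf\to f(\infty)$ uniformly as $x\to\infty$. We have
\[
\dist(f,\C1+\E(Z_n))=\min_{|c|\le2\|f\|}\dist(f-c,\E(Z_n)),
\]
and similarly for $\M_0$. The distances on the right are $1$-Lipschitz in $c$, so they converge uniformly. Thus $\C1+\E(Z_n)$ tends strongly to $\M$.
\end{proof}

\subsection{Proof of Corollary \ref{corweak}}

\begin{proof}
Monomial spaces are invariant. Conversely, let $\M$ be a proper invariant subspace, and choose $f_i$ and $g_j$ as in the proof of Theorem \ref{thmLp}. We interleave approximations, as in \cite[Lemma 1]{Shi}. Let $j(n)$ take every value infinitely often. Apply Proposition \ref{propkey}, with $\eta=1/n$, to $f_1,\dots,f_n$ and $n$ copies of $g_{j(n)}$; then \eqref{compat} is trivial. We get $\dist(f,\E(Z_n))\to0$ for every $f\in\M$. Conversely, if $\dist(f,\E(Z_n))\to0$, then \eqref{lower} with $j=j(n)$ shows that $\ip f{g_j}=0$ for every $j$. So $f\in\M$.
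\end{proof}

\subsection{Proof of Proposition \ref{propex}}

\begin{lem}\label{lemxy}
Let $1\le p<\infty$, $p\ne2$. There are trigonometric polynomials $x,y$ on $\T$ with $\|x\|_p\le1$ and $\|y\|_q\le1$, for which $[x]$ and $[xy-1]$ are arbitrarily small.
\end{lem}

\begin{proof}
For $p<2$, use \eqref{xy} and Lemma \ref{lemnorm}(a). For $p>2$, take $d=1$ in Section \ref{subaux}. By \eqref{conc} and Lemma \ref{lemnorm}(a), $[(X^k-\sigma^k)\Lambda_\sigma]\to0$ as $J\to\infty$, for each $k$ and $\sigma$. For each $J$, apply any linear functional dominated by $[\,\cdot\,]$ to
\[
(X^k-\sigma^k)\sum_{a,b}\sigma^a\xi^bY_{a,b}.
\]
By \eqref{XY}, this gives a locally bounded sequence of entire functions of $(\sigma,\xi)$. It tends to zero on the uniqueness set $\xi=\bar\sigma$, so its Taylor coefficients tend to zero. In particular, for every $k$,
\[
[X^kY_{k,0}-1]\to0,\qquad[XY_{k+1,0}-Y_{k,0}]\to0 .
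\]
Put $x=(k!)^{1/p}Y_{k,0}$ and $y=(k!)^{-1/p}X^k$. Then $[xy-1]\to0$, and $\limsup_J[x]\le(k+1)^{-1/p}$ by \eqref{XY}. Take $k$ and then $J$ large. Finally, separate scales in $x$, in $y$, and in nearly optimal factorizations of $x$ and $xy-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propex}]
We use an iteration of the kind introduced by S.~Brown \cite{Bro}. Let $i,j\in\{1,2\}$. Suppose that we have trigonometric polynomials $F_i$ and polynomials $G_j,B_{ij}$ such that
\[
U_{ij}=\frac{\delta_{ij}}{1-\bar z/2}-F_iG_j+zB_{ij}
\]
satisfies $[U_{ij}]<\delta$. Factor $U_{ij}$ by Lemma \ref{lemnorm}(c), and approximate the factors by trigonometric polynomials. For each $l$ in turn, add $z^{-L}a_{il}\,x(z^K)$ to $F_i$ and $z^Lb_{jl}\,y(z^K)$ to $G_j$. Here $x,y$ are chosen from Lemma \ref{lemxy}, and then $K$ and $L$ are taken large.

As in Step 2 of Section \ref{secflat}, $F_iG_j$ changes by $a_{il}b_{jl}$, plus a polynomial vanishing at $0$, plus a term with $[\,\cdot\,]$ as small as we please. So we can make the new $[U_{ij}]$ arbitrarily small, while moving $F_i$ in $\|\cdot\|_p$ and $G_j$ in $\|\cdot\|_q$ by at most $3\sqrt\delta$. Starting from zero and iterating, we obtain in the limit $u_i\in\ell^p$ and $v_j\in\ell^q$ with
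\[
\sum_{k\ge0}u_i(n+k)v_j(k)=\delta_{ij}2^{-n},\qquad n\ge0 .
\]

Take $h=1$ and $g_j=\iota v_j$. Then $\ip{T_t\iota u_i}{g_j}=\delta_{ij}\psi(t)$, where $\psi$ is the piecewise linear interpolant of $2^{-n}$. Since $2^t\psi(t)$ is positive and $1$-periodic, the functions $f_i=\int_0^12^tT_t\iota u_i\,dt$ satisfy
\[
\ip{T_tf_i}{g_j}=c\,\delta_{ij}2^{-t},\qquad t\ge0,
\]
for some $c>0$. Let
\[
\M=\{f\mid\ip{T_tf}{g_j}=0\text{ for }t\ge0\text{ and }j=1,2\}.
\]
This space is closed and invariant. The functions $f_1,f_2$ are linearly independent modulo $\M$, and $(H-\lambda_{\log2})f_i\in\M$. So condition (iv) of Theorem \ref{thmLp} fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} E. Abakumov and A. Borichev. Shift invariant subspaces with arbitrary indices in $\ell^p$ spaces. {\em J. Funct. Anal.}, 188:1--26, 2002.

\bibitem{AM} J. Agler and J. E. McCarthy. Asymptotic M\"untz-Sz\'asz theorems. arXiv:2206.12487, 2022.

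\bibitem{AM2} J. Agler and J. E. McCarthy. Beurling's theorem for the Hardy operator on $L^2[0,1]$. arXiv:2206.03462, 2022.

\bibitem{Bro} S. W. Brown. Some invariant subspaces for subnormal operators. {\em Integral Equations Operator Theory}, 1:310--333, 1978.

\bibitem{CFG} B. Chen, X. Fang, and F. Guo. The Brown--Shields conjecture: two approximation theorems and a counterexample. arXiv:2611.16997, 2026.

\bibitem{DSS} R. G. Douglas, H. S. Shapiro, and A. L. Shields. Cyclic vectors and invariant subspaces for the backward shift operator. {\em Ann. Inst. Fourier}, 20:37--76, 1970.

\bibitem{Dru} S. W. Drury. Sur les ensembles de Sidon. {\em C. R. Acad. Sci. Paris S\'er. A-B}, 271:A162--A163, 1970.

\bibitem{ESZ} J. Esterle, E. Strouse, and F. Zouakia. Closed ideals of the algebra of absolutely convergent Taylor series. {\em Bull. Amer. Math. Soc.}, 31:39--43, 1994.

\bibitem{GH} C. C. Graham and K. E. Hare. {\em Interpolation and Sidon Sets for Compact Groups}. Springer, New York, 2013.

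\bibitem{Kah} J.-P. Kahane. Sur les polyn\^omes \`a coefficients unimodulaires. {\em Bull. London Math. Soc.}, 12:321--342, 1980.

\bibitem{LO} N. Lev and A. Olevskii. Wiener's `closure of translates' problem and Piatetski-Shapiro's uniqueness phenomenon. {\em Ann. of Math.}, 174:519--541, 2011.

\bibitem{LLZ} Z. Lin, Y. Lu, and C. Zu. Weak and strong approximate spectral synthesis in radial weighted Bergman spaces. arXiv:2611.39403, 2026.

\bibitem{Nik} N. K. Nikol'skii. {\em Treatise on the Shift Operator}. Springer, Berlin, 1986.

\bibitem{Shi} S. M. Shimorin. Approximate spectral synthesis in the Bergman space. {\em Duke Math. J.}, 101:1--39, 2000.

\end{thebibliography}
\end{document}
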